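# A short proof of the Harnack inequality for non-divergence parabolic equations with an arbitrary $A_{1+1/n}$ weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Fang and Phan proved a Harnack inequality for $u_t=\omega(x)a_{ij}(x,t)D_{ij}u$ when $\omega\in A_{1+1/n}$ has small weighted mean oscillation. We give a short, self-contained proof. It uses one barrier, one chain of minimum points, and the finite Vitali selection. The smallness assumption is never used, so the inequality holds for every $A_{1+1/n}$ weight. This answers a question raised by those authors.

## 1. Introduction

Let $\omega\ge0$ be a function on $\mathbb R^n$ such that $\omega$ and $\mu=\omega^{-n}$ are locally integrable. Write $\omega(E)=\int_E\omega\,dx$ for $E\subset\mathbb R^n$ and $\omega(E)=\int_E\omega\,dx\,dt$ for $E\subset\mathbb R^{n+1}$, and likewise for $\mu$. The Muckenhoupt condition $[\omega]_{A_{1+1/n}}\le K$ says that
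$$
\omega(B)\,\mu(B)^{1/n}\le K|B|^{1+1/n}\qquad\text{for every ball }B\subset\mathbb R^n. \tag{1}
$$
We consider the operator
$$
\mathcal Lu=u_t-\omega(x)a_{ij}(x,t)D_{ij}u .
$$
In the domain of the equation, $a=(a_{ij})$ is symmetric and measurable, with $a_{ij}\xi_i\xi_j\ge\nu|\xi|^2$ and $|a_{ij}|\le\nu^{-1}$.

**Theorem.** *Assume (1). Let $(y,s)\in\mathbb R^{n+1}$, $r>0$, and*
$$
m=r^2\big(\mu(B_{2r}(y))/|B_{2r}|\big)^{1/n}.
$$
*Let $u\ge0$ be of class $C^{2,1}$ and satisfy $\mathcal Lu=0$ a.e. in $B_{2r}(y)\times(s-4m,s)$. Then*
$$
\sup_{B_r(y)\times(s-3m,\,s-2m)}u\ \le\ N\inf_{B_r(y)\times(s-m,\,s)}u,\qquad N=N(n,\nu,K).
$$

### Previous results

For $\omega\equiv1$ this is the theorem of Krylov and Safonov [KS]. Cho, Fang and Phan [CFP, Theorem 2.3] proved the statement above under the extra hypothesis that the weighted mean oscillation $[[\omega]]_{\mathrm{BMO}(B_{4r}(y),\omega)}$ is at most a small constant $\epsilon(n,\nu,K)$. They left open whether this hypothesis can be removed [CFP, Remark 2.4(iii)].

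Theirs is the only earlier proof of the weighted theorem that I know. It follows Ferretti and Safonov [FS] and freezes $\omega$ at its averages. It passes through three growth lemmas, a lemma on slanted cylinders, a prop-up lemma, and a weighted Krylov–Safonov covering lemma with time-shifted cylinders. The later $W^{2,\varepsilon}$ estimates of Fang and Phan [FP] retain the freezing, the covering lemma and the smallness hypothesis.

Without weights, other routes are known. Savin [Sa], Y. Wang [W], and Arya and Julin [AJ] combine a measure estimate, a separate propagation estimate, and a Vitali covering. Sen [Se], following Mooney [M], proves the weak Harnack inequality without a covering, using envelopes of paraboloids and a space-time barrier. These papers do not treat the operator $\mathcal L$ with a singular or degenerate weight.

### What is new

The Theorem contains the result of [CFP], with the same cylinders and the same dependence of $N$, and it has no smallness hypothesis. For example, it covers $\omega=|x|^\beta$ for all $-n<\beta<1$, rather than only for small $|\beta|$. Two ideas shorten the proof.

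1. **One barrier, linear in time (Lemma 1).** Its time derivative and its diffusion term are estimated separately, so they need not balance pointwise. On a tall enough cylinder the time derivative contributes little, whatever the weight. Nothing has to be frozen.

2. **A chain of minimum points (Lemma 3).** We move from a point where $u$ is small towards an earlier point where $u$ is large, always jumping to the minimum of $u$ on the next cylinder. The first cylinder on which this minimum exceeds $M^k$ lies entirely in $\{u>M^k\}$, and a fixed fraction of it lies in $\{u<M^{k+1}\}$. Together with the finite Vitali selection, this replaces the slanted cylinders, the second and third growth lemmas, the prop-up lemma and the time-shifted covering lemma.

The remaining ingredients are classical. The radial profile of the barrier is Hopf's. Its use inside the Aleksandrov–Bakelman–Pucci estimate, and the argument of Section 6, follow [KS] and [CC, Chapter 4]. The use of Vitali's selection on level sets follows [Sa, W]. That intrinsic cylinders have $\omega$-measure comparable to $r^{n+2}$ is noted in [FP].

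No theorem on Muckenhoupt weights and no unweighted Harnack inequality is used. The only PDE input is the following maximum principle of Krylov [K] and Tso [T], which is also the starting point of [CFP]. Its short proof is included in the appendix.

**ABP estimate.** *Let $G=\overline{B_R(z)}\times[t_0,t_1]$. Let $v$ be $C^{2,1}$ near $G$, with $v\le0$ on the bottom and the side of $G$. Then*
$$
\Big(\max_G v^+\Big)^{n+1}\le C(n,\nu)\,R^n\int_{G\cap\{v>0\}}\big((\mathcal Lv)^+\big)^{n+1}\mu\,dx\,dt. \tag{2}
$$

## 2. Normalization and notation

Replace $u(x,t)$ by $u(y+rx,s+mt)$, change variables in $a$ in the same way, and replace $\omega(x)$ by $mr^{-2}\omega(y+rx)$. This preserves the equation and (1). We may therefore assume that the domain is $\Omega=B_2\times(-4,0)$ and that
$$
\mu(B_2)=|B_2|,\qquad\text{and hence}\qquad \omega(B_2)\le K|B_2|. \tag{3}
$$
The letters $y,s,r$ are now free. For $0\le\sigma\le\frac12$ put
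$$
D_\sigma=\overline{B_{1+\sigma}}\times[-3-\sigma,\,-2+\sigma],\qquad U=B_1\times(-1,0).
$$
We must prove that $\max_{D_0}u\le N\inf_Uu$. All constants below depend only on $n,\nu,K$.

Let $T>0$ and $\kappa\in(0,1)$ be constants to be fixed in Lemma 1. Define the height
$$
h(z,r)=T\,r\,\mu(B_{3r}(z))^{1/n}.
$$
With $h=h(z,r)$, define the closed cylinders
$$
G(z,t,r)=\overline{B_{3r}(z)}\times[t-h,\,t],\qquad Q(z,t,r)=\overline{B_r(z)}\times[t-h,\,t-\kappa h].
$$
For each $z$, the function $h(z,\cdot)$ is an increasing bijection of $(0,\infty)$. By its definition,
$$
h(z',r')\le\frac{r'}{r}\,h(z,r)\qquad\text{whenever } B_{3r'}(z')\subset B_{3r}(z). \tag{4}
$$
By (1), with $C_0=TK|B_3|^{1+1/n}$,
$$
\omega(B_r(z))\,h(z,r)\le C_0\,r^{n+2}\qquad\text{for all } z\in\mathbb R^n,\ r>0. \tag{5}
$$

## 3. One step

**Lemma 1.** *There are constants $T,\delta>0$, $M>2$ and $\kappa\in(0,1)$ with the following property. Let $G=G(z,t,r)\subset\Omega$, and let $u\in C^{2,1}(\Omega)$ satisfy $u\ge0$ and $\mathcal Lu\ge0$ a.e. in $G$. Let $\lambda>0$, and suppose that $u(x,t)\le\lambda$ for some $x$ with $|x-z|\le2r$. Then*
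$$
\omega\big(Q(z,t,r)\cap\{u<M\lambda\}\big)\ge\delta r^{n+2}.
$$

*Proof.* We may take $\lambda=1$. Let
$$
\phi(y)=A\big(e^{-\alpha|y|^2}-e^{-9\alpha}\big),\qquad \alpha=\frac{n}{2\nu^2},
$$
where $A$ is chosen so that $\phi=2$ on $\{|y|=2\}$. Put $M=\phi(0)=\max\phi$. Since $2\alpha a_{ij}y_iy_j-\operatorname{tr}a\ge\frac n\nu(|y|^2-1)$, we have
$$
a_{ij}D_{ij}\phi=2\alpha Ae^{-\alpha|y|^2}\big(2\alpha a_{ij}y_iy_j-\operatorname{tr}a\big)\ge-C(n,\nu)\,\mathbf 1_{B_1}(y).
$$
Write $h=h(z,r)$ and consider
$$
v(y,s)=\phi\Big(\frac{y-z}{r}\Big)-M\,\frac{t-s}{h}-u(y,s).
$$
Then $v\le0$ on the bottom and the side of $G$, and $v(x,t)\ge1$. In $G$ we have $u<M$ wherever $v>0$, and
$$
\mathcal Lv\le\frac Mh+\frac{C(n,\nu)}{r^2}\,\omega\,\mathbf 1_{B_r(z)} .
$$
Let $F=\{u<M\}\cap\big(B_r(z)\times[t-h,t]\big)$. Since $\omega^{n+1}\mu=\omega$, estimate (2) gives
$$
1\le C_1r^n\Big(\frac{\mu(B_{3r}(z))}{h^{n}}+\frac{\omega(F)}{r^{2n+2}}\Big)=\frac{C_1}{T^n}+C_1\frac{\omega(F)}{r^{n+2}},
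$$
where $C_1=C_1(n,\nu)$ does not depend on $T$. Fix $T=(2C_1)^{1/n}$ and $\delta=1/(4C_1)$. Then $\omega(F)\ge2\delta r^{n+2}$.

By (5), the slab $B_r(z)\times[t-\kappa h,t]$ has $\omega$-measure at most $\kappa C_0r^{n+2}$. Take $\kappa=\min\{\frac12,\delta/C_0\}$ and remove this slab from $F$. ∎

We also need to know that small cylinders are flat, but not too flat.

**Lemma 2.** *There are $r_*\in(0,\frac18]$ and $c_*>0$ such that*
$$
c_*r^{n+2}\le h(z,r)\le r/10\qquad\text{for } |z|\le\tfrac32,\ 0<r\le r_* .
$$

*Proof.* Hölder's inequality gives $|E|^{1+1/n}\le\omega(E)\mu(E)^{1/n}$ for bounded measurable $E\subset\mathbb R^n$. Taking $E=B_{3r}(z)\subset B_2$ and using (3) gives the lower bound.

Next let $B$ be any ball, let $\frac12B$ be the concentric ball of half the radius, and take $E=B\setminus\frac12B$. Since $|E|\ge|B|/2$, condition (1) gives
$$
\mu(E)^{1/n}\ge\frac{|B|^{1+1/n}}{4\,\omega(B)}\ge\frac{\mu(B)^{1/n}}{4K}.
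$$
Thus $\mu(\frac12B)\le(1-(4K)^{-n})\mu(B)$. Iterating from $B_{1/2}(z)\subset B_2$, we get
$$
\mu(B_{2^{-j-1}}(z))\le(1-(4K)^{-n})^j|B_2|.
$$
Hence $h(z,r)/r=T\mu(B_{3r}(z))^{1/n}\le\frac1{10}$ once $r\le r_*(n,\nu,K)$. ∎

## 4. The chain of minimum points

In this section and the next we assume
$$
u\in C^{2,1}(\Omega),\qquad u\ge0,\qquad \mathcal Lu\ge0\ \text{a.e.},\qquad u(Z)\le1\ \text{ for some } Z\in U. \tag{6}
$$
A *box of radius $R$* is an open set
$$
W(z,t,R)=B_R(z)\times\big(t-h(z,R),\ t+h(z,R)\big).
$$
Boxes are used only for covering and need not lie in $\Omega$.

**Lemma 3.** *There are constants $c,C_2>0$ and $q\in(0,1)$ with the following property. Assume (6). Let $k\ge0$ be an integer, and let $X\in D_{1/2}$ satisfy $u(X)>M^k$. Then there are a box $W\ni X$, of some radius $R$, and a measurable set $S\subset W\cap\Omega$ such that*

- (a) *$M^k<u<M^{k+1}$ on $S$;*
- (b) *$\omega(S)\ge cR^{n+2}$;*
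- (c) *every point of $S$ is within Euclidean distance $C_2q^k$ of $X$.*

*Proof.* Write $X=(\xi,\tau)$ and $X_0=Z=(x_0,t_0)$. Then $\frac12\le t_0-\tau\le4$ and $|x_0-\xi|\le\frac52$. Parametrize the straight segment between $X$ and $Z$ as $(z(t),t)$ for $\tau\le t\le t_0$. It satisfies $|z(t)|\le\frac32$ and $|z'(t)|\le5$. Put $\theta=c_*r_*^{n+2}/4$. By Lemma 2, $\theta<\frac14$.

*Step 1: the chain.* Given $X_j=(x_j,t_j)$ with $\tau<t_j\le t_0$, define $z_j$, $h_j$ and $r_j$ by
$$
z_j=z(t_j),\qquad h_j=\theta(t_j-\tau),\qquad h(z_j,r_j)=h_j .
$$
Since $h_j\le c_*r_*^{n+2}\le h(z_j,r_*)$, we have $r_j\le r_*\le\frac18$. Also $t_j-h_j>\tau$, so $G(z_j,t_j,r_j)\subset\Omega$. Let
$$
X_{j+1}=(x_{j+1},t_{j+1})\quad\text{be a minimum point of $u$ on}\quad Q_j=Q(z_j,t_j,r_j).
$$
Then $\kappa h_j\le t_j-t_{j+1}\le h_j$. Hence $t_{j+1}>\tau$, the construction continues, and
$$
\tfrac34h_j\le h_{j+1}\le(1-\kappa\theta)h_j .
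$$
Put $q=(1-\kappa\theta)^{1/(n+2)}$. Lemma 2 gives $c_*r_j^{n+2}\le h_j\le q^{(n+2)j}c_*r_*^{n+2}$, and so $r_j\le q^j$.

*Step 2: Lemma 1 applies at every step.* We claim that
$$
|x_j-z_j|\le2r_j\qquad\text{for all } j\ge0. \tag{7}
$$
For $j=0$ this holds because $x_0=z_0$. For any $j$, Lemma 2 gives $|z_{j+1}-z_j|\le5h_j\le r_j/2$. Thus $B_{9r_j/4}(z_{j+1})\subset B_{3r_j}(z_j)$, and (4) yields
$$
h\big(z_{j+1},\tfrac34r_j\big)\le\tfrac34h_j\le h_{j+1}.
$$
Therefore $r_{j+1}\ge\frac34r_j$, and
$$
|x_{j+1}-z_{j+1}|\le|x_{j+1}-z_j|+|z_j-z_{j+1}|\le\tfrac32r_j\le2r_{j+1}.
$$
This proves (7). Since $t_j\to\tau$ and $r_j\to0$, it follows that $X_j\to X$. By (7), Lemma 1 and induction, we also have $u(X_j)\le M^j$ for all $j$.

*Step 3: stopping.* Since $u(X_j)\to u(X)>M^k$, there is a least $j\ge0$ with $u(X_{j+1})>M^k$. For this $j$ we have $u(X_j)\le M^k$. Moreover $j\ge k$, because $u(X_{j+1})\le M^{j+1}$. Set
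$$
S=Q_j\cap\{u<M^{k+1}\},\qquad R=2r_j/\theta,\qquad W=W(z_j,t_j,R).
$$
Property (a) holds because $\min_{Q_j}u=u(X_{j+1})>M^k$. Lemma 1 with $\lambda=M^k$ gives $\omega(S)\ge\delta r_j^{n+2}$, which is (b) with $c=\delta(\theta/2)^{n+2}$.

Finally, $t_j-\tau=h_j/\theta\le R/20$, so $|\xi-z_j|\le R/4$. Hence both $X$ and $Q_j$ lie in
$$
\overline{B_{R/4}(z_j)}\times[\tau,t_j].
$$
This set is contained in $W$, because (4) gives $h(z_j,R)\ge2h_j/\theta=2(t_j-\tau)$. Its diameter is at most $R\le2q^k/\theta$. This gives (c) with $C_2=2/\theta$. ∎

## 5. The weak Harnack inequality

**Proposition 4.** *There are constants $C_3,p>0$ such that (6) implies*
$$
\omega\big(D_{1/4}\cap\{u\ge\lambda\}\big)\le C_3\lambda^{-p}\qquad\text{for all }\lambda>0.
$$

*Proof.* First note that if $W(z',t',R')$ meets $W(z,t,R)$ and $R'\le R$, then
$$
W(z',t',R')\subset W(z,t,3R). \tag{8}
$$
Indeed, $|z-z'|<2R$, which gives the inclusion in space. By (4), both $h(z,R)$ and $h(z',R')$ are at most $\frac13h(z,3R)$, which gives the inclusion in time.

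Let $\sigma_k=\frac14+C_2\sum_{i\ge k}q^i$, and fix $k_0$ with $\sigma_{k_0}\le\frac12$. For $k\ge k_0$ consider the decreasing compact sets
$$
E_k=D_{\sigma_k}\cap\{u\ge M^k\}.
$$
For each $X\in E_{k+1}$, Lemma 3 gives a box $W\ni X$ and a set $S\subset W$. By (a) and (c), $S\subset E_k\setminus E_{k+1}$.

Finitely many of these boxes cover $E_{k+1}$. Go through them in order of decreasing radius, and keep each box that is disjoint from those already kept. Call the kept boxes $W_i$, with radii $R_i$ and associated sets $S_i$. By (8), the boxes with the same centres and radii $3R_i$ cover $E_{k+1}$. The sets $S_i$ are disjoint, so (5) and (b) give
$$
\omega(E_{k+1})\le\sum_i2C_0(3R_i)^{n+2}\le C\sum_i\omega(S_i)\le C\big(\omega(E_k)-\omega(E_{k+1})\big).
$$
Define $p>0$ by $M^{-p}=C/(C+1)$. Then $\omega(E_{k+1})\le M^{-p}\omega(E_k)$.

If $M^k\le\lambda<M^{k+1}$ with $k\ge k_0$, it follows that
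$$
\omega\big(D_{1/4}\cap\{u\ge\lambda\}\big)\le\omega(E_k)\le M^{p(k_0+1)}\,\omega(\Omega)\,\lambda^{-p}.
$$
For $\lambda<M^{k_0}$ the right-hand side exceeds $\omega(\Omega)$, so the same bound holds. Finally, $\omega(\Omega)\le4K|B_2|$ by (3). ∎

## 6. Proof of the Theorem

Let $Z\in U$. Dividing $u$ by $u(Z)+\varepsilon$ and then letting $\varepsilon\downarrow0$, it suffices to show that $u(Z)\le1$ implies $u<N$ on $D_0$. So assume $u(Z)\le1$. Then Proposition 4 applies to $u$.

For $i\ge0$ define $\lambda_i$, $\rho_i$ and $d_i$ by
$$
\lambda_i=\Big(1+\frac1{2M}\Big)^iN,\qquad \delta\rho_i^{\,n+2}=2C_3\Big(\frac{\lambda_i}2\Big)^{-p},\qquad d_i=3\sum_{l<i}\rho_l .
$$
The $\rho_i$ form a decreasing geometric sequence whose sum is a constant times $N^{-p/(n+2)}$. Fix $N=N(n,\nu,K)$ so large that $3\sum_i\rho_i\le r_*$.

Suppose that $u(P_0)\ge N$ for some $P_0\in D_0$. We construct points $P_i\in D_{d_i}$ with $u(P_i)\ge\lambda_i$.

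Given $P_i=(y_i,s_i)$, let $G=G(y_i,s_i,\rho_i)$. Its height is at most $\rho_i/10$ by Lemma 2, so $G\subset D_{d_{i+1}}\subset D_{1/4}$. Suppose that $u<\lambda_{i+1}$ throughout $G$. Then $w=\lambda_{i+1}-u$ is a nonnegative solution in $G$, and
$$
w(P_i)\le\lambda_{i+1}-\lambda_i=\frac{\lambda_i}{2M}.
$$
By Lemma 1, $w<\lambda_i/2$ on a subset of $G$ of $\omega$-measure at least
$$
\delta\rho_i^{\,n+2}=2C_3(\lambda_i/2)^{-p}.
$$
On that subset $u>\lambda_i/2$, which contradicts Proposition 4. Hence some $P_{i+1}\in G$ satisfies $u(P_{i+1})\ge\lambda_{i+1}$.

All the points $P_i$ lie in the compact set $D_{1/4}\subset\Omega$, and $u(P_i)\to\infty$. This contradicts the continuity of $u$. Therefore $u<N$ on $D_0$. ∎

## Appendix. Proof of the ABP estimate

This is Tso's argument [T]. Assume $z=0$ and $H=\max_Gv>0$. Let $J[v]$ be the product of $(v_t)^+$ and the negative parts of the $n$ eigenvalues of $D^2v$. Thus $J[v]=v_t\det(-D^2v)$ where $v_t\ge0$ and $D^2v\le0$, and $J[v]=0$ elsewhere. It is a continuous function of $(v_t,D^2v)$. We claim that
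$$
|B_1|\Big(\frac H{3R}\Big)^n\frac H3\le\int_{G\cap\{v>0\}}J[v]\,dx\,dt. \tag{9}
$$

Suppose first that $v$ is smooth. Let $|\xi|<H/(3R)$ and $H/3<b<2H/3$. The function $\ell(x)=b+\xi\cdot x$ satisfies $0<\ell<H$ on $\overline{B_R}$. So $v-\ell$ is negative on the bottom and the side of $G$, and positive somewhere in $G$. At a zero of $v-\ell$ with the smallest time coordinate,
$$
v=\ell>0,\qquad Dv=\xi,\qquad v_t\ge0,\qquad D^2v\le0 .
$$
Hence $(\xi,b)$ lies in the image of $G\cap\{v>0,\ v_t\ge0,\ D^2v\le0\}$ under the map
$$
\Phi=(Dv,\ v-x\cdot Dv).
$$
For each $i\le n$, add $x_i$ times the $i$-th row of the Jacobian matrix of $\Phi$ to the last row. The last row becomes $(0,v_t)$, so the determinant is $v_t\det D^2v$. The area formula now gives (9).

For general $v\in C^{2,1}$, let $v_\varepsilon$ be its mollifications and apply (9) to $v_\varepsilon-\max_G|v_\varepsilon-v|$. These functions are at most $v$ on $G$. They converge to $v$ uniformly on $G$, together with their time derivatives and spatial Hessians. So (9) passes to the limit.

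Finally, where $v_t\ge0$ and $D^2v\le0$, apply the arithmetic–geometric mean inequality to $v_t$ and the $n$ nonnegative eigenvalues of $-\omega\,a^{1/2}(D^2v)\,a^{1/2}$. Their sum is $\mathcal Lv$, and $\det a\ge\nu^n$. Hence, almost everywhere in $G$,
$$
\nu^n\omega^nJ[v]\le\Big(\frac{(\mathcal Lv)^+}{n+1}\Big)^{n+1}.
$$
Together with (9), this proves (2). ∎
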